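\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\dy}{\,\mathrm{d}y}

\begin{document}

\title[An elementary counterexample to a nonlocal Liouville property]
{An elementary counterexample to the Liouville property of nonlocal bistable problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brasseur and Coville that the
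bistable equation
\[
\int_{\R^N\setminus K}J(x-y)\,(u(y)-u(x))\dy+f(u(x))=0
\]
can have a continuous nonconstant solution tending to $1$ at infinity when
the obstacle $K$ is smooth and simply connected. Our obstacle is a pierced
shell whose thickness equals the range of $J$. With this choice, two step
functions serve as sub- and super-solution, and neither variational methods
nor travelling waves are needed. The geodesic version of the theorem is
obtained at the same time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A nonlocal problem outside an obstacle}
Let $N\ge2$, let $K\subset\R^N$ be a smooth compact set with connected
complement, and put $\Omega:=\overline{\R^N\setminus K}$. We consider
\begin{equation}\label{P}
\left\{
\begin{array}{rl}
Lu+f(u)=0 & \text{in }\Omega,\\[2pt]
0\le u\le1 & \text{in }\Omega,\\[2pt]
u(x)\to1 & \text{as }|x|\to\infty,
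\end{array}\right.
\end{equation}
where $f$ is bistable and
\[
Lu(x):=\int_{\Omega}\tJ(d(x,y))\,(u(y)-u(x))\dy .
\]
Here $d$ is either the Euclidean distance or the geodesic distance
$d_{\mathrm g}$, that is, the infimum of the lengths of paths in $\Omega$.
Solutions describe equilibria of a population that moves by jumps and cannot
settle in $K$. One says that the \emph{Liouville property} holds if
$u\equiv1$ is the only continuous solution.

For the Laplacian with Neumann boundary conditions, Berestycki, Hamel and
Matano \cite{BHM} proved this property for starshaped and for directionally
convex obstacles. They also showed that it can fail for an annulus with a
narrow opening, a phenomenon which goes back to Matano's work on dumbbell
domains \cite{Matano}. For \eqref{P} with the Euclidean distance, Brasseur,
Coville, Hamel and Valdinoci \cite{BCHV} proved the property for convex
obstacles. They observed that it fails for a closed annulus too thick to be
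jumped over, since one may take $u=0$ inside and $u=1$ outside. The role of
the Liouville property in front propagation is studied in \cite{BC2}.

Brasseur and Coville \cite{BC} then found counterexamples with $K$ simply
connected, for both distances. Their super-solution is a local minimiser of
an energy, obtained with a nonlocal Poincar\'e inequality and then extended
continuously. Their sub-solution comes from a travelling wave, and the limit
at infinity from a lemma of \cite{BCHV}. We know of no other proof. The aim
of this paper is to give one that uses only pointwise inequalities and
elementary integration theory.

\subsection{Main results}
Throughout, $J(z):=\tJ(|z|)$, and we assume that, for some $r>0$,
\begin{equation}\label{HJ}
\left\{
\begin{array}{l}
\tJ\text{ is continuous and non-increasing on }(0,\infty),\\[2pt]
\tJ>0\text{ on }(0,r),\quad \tJ=0\text{ on }[r,\infty),\quad \int_{\R^N}J=1,
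\end{array}\right.
\end{equation}
and that, for some $\theta\in(0,1)$,
\begin{equation}\label{Hf}
\left\{
\begin{array}{l}
f\in C^1([0,1]),\quad f(0)=f(\theta)=f(1)=0,\\[2pt]
f<0\text{ on }(0,\theta),\quad f>0\text{ on }(\theta,1).
\end{array}\right.
\end{equation}
The construction in \cite{BC} requires in addition
\begin{equation}\label{extra}
\left\{
\begin{array}{l}
J\in W^{1,1}(\R^N)\cap L^2(\R^N),\quad \int_0^1f>0,\\[2pt]
f'(0)<0,\quad f'(\theta)>0,\quad f'(1)<0,\quad f'<1\text{ on }[0,1].
\end{array}\right.
\end{equation}
More exactly, \eqref{HJ}--\eqref{extra} together are equivalent to the
hypotheses of \cite[Theorem~1.2]{BC}, because a radial $W^{1,1}$ function has
a representative that is continuous away from the origin.

The first statement contains Theorems~1.1 and~1.3 of \cite{BC}.

\begin{theorem}\label{T1}
Let $N\ge2$. There exist a smooth, compact, simply connected, non-starshaped
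obstacle $K$ and data $J,f$ satisfying \eqref{HJ}--\eqref{extra} such that,
for each of the two distances, \eqref{P} has a positive nonconstant solution
$u\in C(\Omega,[0,1])$.
\end{theorem}

The second contains Theorem~1.2 of \cite{BC} and dispenses with
\eqref{extra}. Set
\[
J_\eps(z):=\eps^{-N}J(z/\eps)\quad\text{and}\quad f_\eps:=\eps^2f .
\]

\begin{theorem}\label{T2}
Let $N\ge2$ and assume \eqref{HJ} and \eqref{Hf}. There exist $\eps_*>0$ and
smooth, compact, simply connected, non-starshaped obstacles
$(K_\eps)_{0<\eps<1}$ such that, for all $0<\eps<\eps_*$ and for each of the
two distances, problem \eqref{P} with data $(K_\eps,J_\eps,f_\eps)$ has a
positive nonconstant continuous solution.
\end{theorem}

Both follow from a statement without a small parameter. It involves the
constant
\begin{equation}\label{mu}
\mu(J):=|B_{r/8}|\,\tJ(7r/8)>0 .
\end{equation}

\begin{theorem}\label{T3}
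Let $N\ge2$. Assume \eqref{HJ}, \eqref{Hf} and $\max_{[0,1]}f'<\mu(J)$. Let
$R\ge r$ and $0<a<\theta<b<1$. Then there is a smooth non-starshaped obstacle
$K$, diffeomorphic to a closed ball and with connected complement, such that
for each of the two distances \eqref{P} has a continuous solution $u$ with
$0<u<1$ and
\[
u(x)\le a\ \text{ if }|x|\le R-r/2,\qquad
u(x)\ge b\ \text{ if }|x|\ge R+r/2 .
\]
\end{theorem}

Here is the idea. A pierced shell has to meet two demands. The hole must let
very little mass through, so that the cavity can stay close to $0$. But the
total jump rate from each point must exceed $\max f'$, since this is what
makes solutions continuous. In a thick shell these demands compete, because a
point deep in a narrow channel sees only the channel. They no longer compete
if \emph{the thickness of the shell is $r$}. No jump crosses such a shell,
yet every point of it is within $r/2$ of the cavity or of the exterior. The
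jump rate is therefore at least $\mu(J)$, however small the hole is. We may
then shrink the hole until two step functions become barriers.

Several ingredients are borrowed. The pierced shell comes from
\cite{BHM,BC}, and our barriers perturb the step solution of \cite{BCHV}.
Trapping weakly coupled bistable units near their stable states is Keener's
argument for propagation failure on lattices \cite{Keener}. Discontinuous
steady states of nonlocal equations have been built in a similar spirit in
\cite{BatesChmaj,Tadej}. The continuity criterion is \cite[Lemma~3.2]{BCHV}
(see also \cite{BFRW}), and bounding the jump rate by means of a ball outside
the shell is a step in \cite[Proposition~3.1]{BC}. What we add is the choice
of thickness, which makes this one bound valid everywhere and allows explicit
barriers on both sides. Everything we use is proved below.

\begin{rem}
The theorems of \cite{BC} assert the existence of obstacles, and ours are not
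the ones constructed there. Those have a small cavity, a wall of fixed
thickness and a channel of width about $\eps^{N/(N-1)}$. Ours have a cavity
as large as one wishes and a wall as thick as the range of the kernel. Unlike
the method of \cite{BC}, ours does not apply to the Laplacian.
\end{rem}

Section~\ref{S2} contains three general lemmas. The obstacles are built in
Section~\ref{S3} and the barriers in Section~\ref{S4}. The theorems are
proved in Section~\ref{S5}.

\subsection*{Notations}
We write $B_\rho(x)$ for the open Euclidean ball, $B_\rho:=B_\rho(0)$, and
$|E|$ for the Lebesgue measure of $E$. Points of $\R^N$ are written
$x=(x_1,x')$, and $e_1:=(1,0,\dots,0)$. We set
\[
k(x,y):=\tJ(d(x,y))\quad\text{and}\quad \JJ(x):=\int_\Omega k(x,y)\dy .
\]
The value of $k$ on the diagonal plays no role. Since $\partial K$ is
negligible, integrals over $\Omega$ and over $\R^N\setminus K$ coincide.
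Equations and inequalities are required at every point of $\Omega$.

\section{Preliminaries}\label{S2}

In this section $K$ is any smooth compact set with connected complement, and
\eqref{HJ} and \eqref{Hf} hold. As $d(x,y)\ge|x-y|$ and $\tJ$ is
non-increasing,
\begin{equation}\label{dom}
0\le k(x,y)\le J(x-y).
\end{equation}
In particular $\JJ\le1$, and $k(x,y)=0$ when $|x-y|\ge r$. Moreover $d$ is
continuous on $\Omega\times\Omega$. For $d_{\mathrm g}$ this follows from the
triangle inequality, since $\partial K$ is smooth and so nearby points of
$\Omega$ are joined by short paths in $\Omega$.

We begin with the classical monotone iteration. The barriers are not required
to be continuous.

\begin{lemma}\label{Liter}
Let $\underline u\le\overline u$ be Borel functions from $\Omega$ to $[0,1]$
such that
\[
L\underline u+f(\underline u)\ge0\ge L\overline u+f(\overline u).
\]
Then $Lu+f(u)=0$ for some Borel function $u$ with
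$\underline u\le u\le\overline u$.
\end{lemma}

\begin{proof}
Let $\tau:=(1+\max|f'|)^{-1}$ and $Tw:=w+\tau(Lw+f(w))$, that is,
\[
Tw(x)=\big(1-\tau\JJ(x)\big)w(x)+\tau f(w(x))+\tau\int_\Omega k(x,y)w(y)\dy .
\]
Since $1-\tau\JJ+\tau f'\ge0$, the map $T$ preserves order on Borel functions
with values in $[0,1]$. By assumption $T\underline u\ge\underline u$ and
$T\overline u\le\overline u$. Hence the sequence $T^n\overline u$ is
non-increasing and stays above $\underline u$. By dominated convergence, its
pointwise limit satisfies $Tu=u$.
\end{proof}

Continuity is recovered from the equation, as in \cite[Lemma~3.2]{BCHV}.

\begin{lemma}\label{Lcont}
If $\max f'<\inf_\Omega\JJ$, then every Borel solution $u:\Omega\to[0,1]$ of
$Lu+f(u)=0$ is continuous.
\end{lemma}

\begin{proof}
Subtracting the equations at two points $x,z\in\Omega$ gives
\[
\JJ(x)\big(u(x)-u(z)\big)-\big(f(u(x))-f(u(z))\big)
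=\int_\Omega\big(k(x,y)-k(z,y)\big)\big(u(y)-u(z)\big)\dy .
\]
By the mean value theorem,
\[
\big(\inf\JJ-\max f'\big)\,|u(x)-u(z)|\le\int_\Omega|k(x,y)-k(z,y)|\dy .
\]
Fix $x$ and $\rho>0$, and let $z\to x$. The integral over
$\Omega\setminus B_\rho(x)$ tends to $0$ by bounded convergence, since $d$
and $\tJ$ are continuous. By \eqref{dom}, the integral over
$\Omega\cap B_\rho(x)$ is eventually at most $2\int_{B_{2\rho}}J$, which is
arbitrarily small with $\rho$.
\end{proof}

\begin{lemma}\label{Llim}
Let $u\in C(\Omega,[0,1])$ solve $Lu+f(u)=0$.
\begin{enumerate}
\item[(i)] If $\ell:=\liminf_{|x|\to\infty}u(x)>\theta$, then $u(x)\to1$ as
$|x|\to\infty$.
\item[(ii)] If $u$ is nonconstant, then $0<u<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $x_n$ with $|x_n|\to\infty$ and $u(x_n)\to\ell$. The infimum of
$u$ over $\Omega\cap B_r(x_n)$ also tends to $\ell$. As $\JJ\le1$,
\[
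f(u(x_n))=-Lu(x_n)\le u(x_n)-\inf_{\Omega\cap B_r(x_n)}u\longrightarrow0 .
\]
Thus $f(\ell)\le0$ with $\ell\in(\theta,1]$, which forces $\ell=1$.

(ii) If $u(x)\in\{0,1\}$, then $Lu(x)=0$ and the integrand of $Lu(x)$ has one
sign. Since $k(x,\cdot)>0$ near $x$ and $u$ is continuous, $u=u(x)$ near $x$.
So the sets $\{u=0\}$ and $\{u=1\}$ are open and closed in the connected set
$\Omega$, and hence empty.
\end{proof}

\section{Construction of the obstacles}\label{S3}

Fix $R\ge r$ and split $\R^N$ into a cavity, a shell and an exterior:
\[
I:=\{|x|\le R-\tfrac r2\},\qquad
\A:=\{R-\tfrac r2<|x|<R+\tfrac r2\},\qquad
E:=\{|x|\ge R+\tfrac r2\}.
\]
Let $D$ be the ray $\{te_1;\ t\ge0\}$. For $x\notin D$, let
$\pi(x):=x'/(|x|-x_1)$ be the stereographic projection of $x/|x|$ from the
pole $e_1$. For $\delta>0$ we define
\begin{equation}\label{K}
K^\delta:=\Big\{x\in\R^N\setminus D\,;\
(|x|-R)^2+\delta\,|\pi(x)|^2\le\frac{r^2}{4}\Big\}\subset\overline{\A}.
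\end{equation}
In the plane, this is a crescent whose two ends approach each other as
$\delta\to0$. With $K=K^\delta$, the set $\Omega$ is the disjoint union of
$I$, $E$ and $F^\delta:=\Omega\cap\A$.

\begin{prop}\label{Pobs}
The sets $K^\delta$ have the following properties.
\begin{enumerate}
\item[(i)] $K^\delta$ is smooth and diffeomorphic to a closed ball, and its
complement is connected.
\item[(ii)] $\JJ\ge\mu(J)$ in $\Omega$, for every $\delta>0$ and for both
distances.
\item[(iii)] $|F^\delta|\to0$ as $\delta\to0$.
\item[(iv)] $K^\delta$ is not starshaped if $\delta$ is small.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The map $x\mapsto(|x|-R,\pi(x))$ is a diffeomorphism from
$\R^N\setminus D$ onto $(-R,\infty)\times\R^{N-1}$, and $K^\delta$ is the
preimage of a solid ellipsoid contained in this half-space. This proves the
first claim.

Next, move a point radially away from the sphere $\partial B_R$: outwards if
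$|x|\ge R$, inwards otherwise. This increases $(|x|-R)^2$ and does not change
$\pi(x)$, while points of $D$ stay in $D$. The motion therefore preserves
both $\R^N\setminus K^\delta$ and $\Omega$. It takes every point to one of
the two components of $\R^N\setminus\overline{\A}$, and these are joined by
$D$. So the complement of $K^\delta$ is connected.

(ii) By the same motion, each $x\in\Omega$ is joined in $\Omega$, by a
segment of length at most $3r/4$, to a point $z$ with
$\big||z|-R\big|\ge3r/4$. The ball $B_{r/8}(z)$ misses $\overline{\A}$ and so
lies in $\Omega$. Each of its points $y$ satisfies
$d(x,y)\le d_{\mathrm g}(x,y)\le7r/8$. Hence
$\JJ(x)\ge|B_{r/8}|\,\tJ(7r/8)=\mu(J)$.

(iii) Each point of $\A\setminus D$ is interior to $K^\delta$ for all small
$\delta$, and $|D|=0$ because $N\ge2$. Dominated convergence gives the claim.

(iv) The unit vectors $\omega$ with $R\omega\notin K^\delta$ form a spherical
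cap that shrinks to $\{e_1\}$ as $\delta\to0$. So, if $\delta$ is small, for
every unit vector $\sigma$ there is a unit vector $\omega$ with
$R\omega\in K^\delta$ and $|\sigma+\omega|<1/2$. Given any point
$t\sigma\in K^\delta$ with $t>0$, the segment from $t\sigma$ to $R\omega$
contains $\frac{tR}{t+R}(\sigma+\omega)$. This point has norm less than
$R/2\le R-r/2$, so it is not in $K^\delta$.
\end{proof}

\section{Construction of the sub- and super-solution}\label{S4}

Fix $0<a<\theta<b<1$, take $K=K^\delta$, and define on $\Omega$
\[
\underline u:=
\begin{cases}
0&\text{in }I\cup F^\delta,\\
b&\text{in }E,
\end{cases}
\qquad\qquad
\overline u:=
\begin{cases}
a&\text{in }I,\\
1&\text{in }F^\delta\cup E.
\end{cases}
\]
Clearly $\underline u\le\overline u$.

\begin{lemma}\label{Lbar}
If $\delta$ is small, then for both distances
\[
L\underline u+f(\underline u)\ge0\ge L\overline u+f(\overline u)
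\quad\text{in }\Omega .
\]
\end{lemma}

\begin{proof}
Let $\eta:=\min\{-f(a),f(b)\}>0$. Since $J\in L^1(\R^N)$, its integral over
any set of small enough measure is at most $\eta$. By \eqref{dom} and
Proposition~\ref{Pobs}(iii), for all small $\delta$,
\[
\int_{F^\delta}k(x,y)\dy\le\int_{x-F^\delta}J\le\eta
\quad\text{for all }x\in\Omega .
\]
The sets $I$ and $E$ are at distance $r$, so $k$ vanishes on $I\times E$ and
on $E\times I$. Consequently,
\begin{align*}
L\overline u(x)+f(\overline u(x))
&=(1-a)\int_{F^\delta}k(x,y)\dy+f(a)\le0 &&\text{for }x\in I,\\
L\underline u(x)+f(\underline u(x))
&=-b\int_{F^\delta}k(x,y)\dy+f(b)\ge0 &&\text{for }x\in E .
\end{align*}
Outside $I$, the function $\overline u$ takes its maximal value $1$, so
$L\overline u\le0=f(\overline u)$. Outside $E$, the function $\underline u$
takes its minimal value $0$, so $L\underline u\ge0=f(\underline u)$.
\end{proof}

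\section{Proofs of the main results}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T3}]
Take $K=K^\delta$, with $\delta$ so small that Proposition~\ref{Pobs}(iv) and
Lemma~\ref{Lbar} apply. By Proposition~\ref{Pobs}, $K$ has the required
geometric properties. Lemma~\ref{Liter} gives a solution $u$ of $Lu+f(u)=0$
between $\underline u$ and $\overline u$. Thus $u\le a$ in $I$ and $u\ge b$
in $E$, and in particular $u$ is nonconstant. Since
$\max f'<\mu(J)\le\inf\JJ$, Lemma~\ref{Lcont} shows that $u$ is continuous.
Since $b>\theta$, Lemma~\ref{Llim} shows that $u\to1$ at infinity and that
$0<u<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The kernel $J_\eps$ satisfies \eqref{HJ} with $\eps r$ in place of $r$, and
$\mu(J_\eps)=\mu(J)$ by \eqref{mu}. By \eqref{Hf} we have $\max f'>0$. Set
\[
\eps_*:=\min\Big\{1,\sqrt{\mu(J)/\max f'}\Big\}.
\]
For $0<\eps<\eps_*$ we have $\max f_\eps'<\mu(J_\eps)$. Theorem~\ref{T3},
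applied to $(J_\eps,f_\eps)$ with $R=r$, then provides $K_\eps$ and the
solution. The obstacle is simply connected because it is diffeomorphic to a
ball. For $\eps_*\le\eps<1$ no solution is claimed, and we put
$K_\eps:=K_{\eps_*/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $J(z):=c\max\{1-|z|,0\}$, where $c$ normalises the mass, and let
$f(s):=s(1-s)(s-\frac14)$. Here $\int_0^1f=\frac1{24}$ and
$\max f'=\frac{13}{48}$. The pair $(J,f)$ satisfies
\eqref{HJ}--\eqref{extra}, and so does $(J_\eps,f_\eps)$ for $0<\eps<1$. Now
apply Theorem~\ref{T2} with any $\eps\in(0,\eps_*)$. The condition
$\sup_x\int_\Omega\tJ(d_{\mathrm g}(x,y))\dy<\infty$, which
\cite[Theorem~1.3]{BC} also asks of the data, follows from \eqref{dom}.
\end{proof}

\end{document}
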